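\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{{\rm E}}
\renewcommand{\Pr}{{\rm Pr}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\N}{{\cal N}}

\title{The critical window for clique percolation in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the high-order phase transition in the hypergraph formed by the $k$-cliques of the random graph $G(n,p)$. Two edges of $G(n,p)$ lie in the same component if they are joined by a sequence of $k$-cliques in which consecutive cliques share an edge. This is clique percolation, whose threshold was found to first order by Bollob\'as and Riordan. We determine its critical window for every $k\geq3$. Let $m=\binom k2-1$ and $\nu=\binom n2p$. We give an explicit equation for a point $p_c$ such that, at $p=p_c(1+\lambda(m\nu)^{-1/3})$, the component sizes multiplied by $(m/\nu^2)^{1/3}$ converge to Aldous's limit $(\gamma_1,\gamma_2,\ldots)$ for the critical random graph. For small $k$, the dependence between cliques moves $p_c$ away from the branching process prediction. For triangles the window is
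$$p=\frac1{\sqrt{2n}}+\Big(\frac{31}{32}+2^{-1/3}\lambda\Big)\frac1n,$$
and the proportion of vertices covered by the largest component converges in distribution to $1-\exp(-2^{-7/3}\gamma_1)$.
\end{abstract}

\section{Introduction}
Erd\H{o}s and R\'enyi \cite{ER} discovered that a giant component appears in $G(n,p)$ when $np$ passes $1$. Bollob\'as \cite{Bo} and {\L}uczak \cite{Lu} showed that this happens in the window $np=1+O(n^{-1/3})$, where the largest components have order $n^{2/3}$. Aldous \cite{Al} found their joint limit law. Let $W$ be a standard Brownian motion, put
$$W^\lambda(s)=W(s)+\lambda s-s^2/2,$$
and let $\gamma_1\geq\gamma_2\geq\cdots$ be the lengths of the excursions of $W^\lambda$ above its running minimum. At $np=1+\lambda n^{-1/3}$, the component sizes divided by $n^{2/3}$ converge to $(\gamma_1,\gamma_2,\ldots)$. The same limit is known for vertex-connected components of random hypergraphs \cite{BRhyp}, and for percolation on the hypercube and related graphs \cite{BBN}.

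In a hypergraph one can also join two $s$-sets whenever a hyperedge contains both. For random hypergraphs with independent hyperedges, the threshold for a giant $s$-th-order component was proved by Lu and Peng \cite{LP} and by Cooley, Kang, and Person \cite{CKP}. Cooley, Kang, and Koch \cite{CKK} found the size of the giant in part of the barely supercritical range. Dhara and Kang \cite{DK} recently studied such giants in multi-parameter random complexes.

High-order components had arisen earlier in a model with dependent hyperedges. Der\'enyi, Palla, and Vicsek \cite{DPV} took the hyperedges to be the $k$-cliques of a graph. The resulting {\em clique percolation} is a widely used method for finding overlapping communities in networks \cite{PDFV}. Bollob\'as and Riordan \cite{BR} determined its threshold in $G(n,p)$ up to a factor $1+o(1)$, for every $k$ and every required overlap $s<k$. For $s\geq2$, the behavior at the threshold has been studied by simulation and non-rigorous arguments \cite{DPV,LDW}, but we know of no rigorous description, even for triangles. In this paper we give one for $s=2$ and all $k$.

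Fix $k\geq3$ and let $G=G(n,p)$. Unless its order is specified, a {\em clique} has $k$ vertices. Two edges of $G$ are related if some clique of $G$ contains both. The classes of the equivalence relation so generated are the {\em components}. We list them as $C_1,C_2,\ldots$ in decreasing order of their number of edges $|C_i|$, and write $V(C_i)$ for the set of vertices covered by $C_i$. Put
$$K=\binom k2,\quad m=K-1,\quad \nu=\binom n2p,\quad c_j=\binom j2,\quad q_j=\binom{n-j}{k-j}p^{K-c_j}.$$
Thus $q_j$ is the expected number of cliques extending a given $j$-clique. The natural branching process has mean offspring $\mu=mq_2$, and the threshold found in \cite{BR} is $\mu=1+o(1)$. We need the corrected mean
\begin{equation}\label{eq:M}
M=\mu\Bigg(1+\sum_{j=3}^{k-1}\binom kj\frac{(K-c_j)^2-\binom{c_j}2}{Km}\,q_j\Bigg)-r_k,
\end{equation}
where $r_3=\frac{31}8p$, $r_4=\frac{94}{15}q_3^2$, and $r_k=0$ for $k\geq5$. In the range $\frac12\leq\mu\leq2$ we have $M=\mu+o(1)$ and $p\,dM/dp=m\mu+o(1)$. So for large $n$ the equation $M=1$ has a unique solution $p_c$ in this range.

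All limits are taken as $n\to\infty$, and w.h.p.\ means with probability tending to $1$. We write $f\asymp g$ if $f=\Theta(g)$, and $f=\Ot(g)$ if $|f|\leq g\ln^Cn$ for some constant $C$. Our main result is the following.

\begin{theorem}\label{main}
Fix $k\geq3$ and a real number $\lambda$, and let
$$p=p_c\big(1+(\lambda+o(1))(m\nu)^{-1/3}\big).$$
\begin{description}
\item[1. Component sizes:] The sequence $(m/\nu^2)^{1/3}(|C_1|,|C_2|,\ldots)$ converges in distribution to $(\gamma_1,\gamma_2,\ldots)$ in the $\ell^2$ topology.
\item[2. Vertices covered:] Fix $i\geq1$. If $k=3$, then $|V(C_i)|/n$ converges in distribution to $1-\exp(-2^{-7/3}\gamma_i)$, jointly with the convergence in part~1. If $k\geq4$, then $|V(C_i)|/n\to1$ in probability.
\end{description}
\end{theorem}

The critical window therefore has relative width of order $\nu^{-1/3}\asymp n^{-2k/(3k+3)}$. For $k=3$ it is the window displayed in the abstract. For $k\geq4$ we have $M-\mu=O(n^{-(k-3)/(k+1)})$. When $k\geq10$ this is smaller than the width of the window, and one may define $p_c$ by $\mu=1$. For small $k$ the correction is essential. For example, if $k=4$ or $k=5$, then the point $\mu=1$ lies above the entire window.

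Part 2 concerns the order parameter used in the physics literature, the proportion of vertices in the largest community. Li, Deng, and Wang \cite{LDW} argued that it jumps from $0$ to $1$ and takes an intermediate value at the critical point. For $k=3$, Theorem \ref{main} shows that the intermediate value is random and gives its law. For $k\geq4$, the jump has already occurred when the window is reached.

We do not treat overlaps $s\geq3$, and the analogous statement cannot hold for all of them. At the threshold $p\asymp n^{-2/(k+s-1)}$ there are $\nu_s\asymp n^{sk/(k+s-1)}$ cliques of order $s$. If $(k-3)(s-3)>3$, then $\nu_s^{-1/3}=o((n^2p)^{-1/2})$. In that case, multiplying $p$ by $1+O(\nu_s^{-1/3})$ changes the law of $G(n,p)$ by only $o(1)$ in total variation.

As in \cite{Al}, we encode the components by a random walk. We reveal the cliques by testing one $k$-set at a time, in the spirit of \cite{BR,Ri}. The difficulty is that the unexplored graph is conditioned on the absence of many overlapping cliques. This conditioning produces the whole parabolic drift of $W^\lambda$, so its effect must be found asymptotically. It also contributes to \eqref{eq:M}. (For expansions of critical points in independent percolation, see \cite{FHHH}.)

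Section 2 contains the probabilistic tools. In Section 3, we prove the main theorem from a formula for the drift of the walk. In Section 4, we prove that formula.

\section{The random walk and a conditioning lemma}
We use Aldous's argument in the following form \cite[Lemmas 7 and 8, Proposition 15]{Al}.

\begin{theorem}[\cite{Al}]\label{t:aldous}
For each $n$, let the classes of a random partition of a finite set be listed in size-biased random order. Let $Z_t$ be an integer walk with $Z_0=0$ and steps at least $-1$, whose first visit to $-i$ is at the time equal to the total size of the first $i$ classes. Suppose $a_n,b_n\to\infty$ and $Z_{\lfloor a_ns\rfloor}/b_n\to W^\lambda(s)$ in distribution, uniformly on compact intervals. Then the ordered class sizes divided by $a_n$ converge in distribution to $(\gamma_1,\gamma_2,\ldots)$ in $\ell^2$. For fixed $i$, the time at which the $i$-th largest class is completed, divided by $a_n$, is bounded in probability.
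\end{theorem}

We also need a form of Chernoff's inequality.

\begin{lemma}\label{l:chernoff}
Consider an adapted sequence of $n^{O(1)}$ events. For an interval of indices, let $N$ be the number of events that occur, and let $\Lambda$ be the sum of their conditional probabilities given the past. For every fixed $B$, with probability $1-O(n^{-B})$ all intervals satisfy $N\leq1.1\Lambda+O(\ln n)$.
\end{lemma}
\begin{proof}
Apply Markov's inequality to the supermartingale $\exp(sN-(e^s-1)\Lambda)$ for a small constant $s>0$, and take a union bound.
\end{proof}

Let $R$ be a random subset of a finite set, containing each element independently with probability $p$. Let ${\cal F}$ be a family of nonempty sets, and let $\N$ be the event that $R$ contains no member of ${\cal F}$. For a set $S$, define
$$w(S)=\sum_{F\in{\cal F}:\,F\cap S\neq\emptyset}p^{|F\setminus S|},$$
and let $\sigma(S)$ be the probability, given $\N$, that $R\cup S$ contains a member of ${\cal F}$.

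\begin{lemma}\label{l:cond}
We have $\Pr(S\subseteq R\mid\N)=p^{|S|}(1-\sigma(S))$ and $0\leq\sigma(S)\leq w(S)$. If every member of ${\cal F}'\subseteq{\cal F}$ meets $S$, then
\begin{equation}\label{eq:lower}
\sigma(S)\geq\sum_{F\in{\cal F}'}p^{|F\setminus S|}(1-p-2w_F),
\end{equation}
where $w_F$ is the sum $w(S\cup F)$ with the term of $F$ omitted.
\end{lemma}
\begin{proof}
Condition on $R\setminus S$. If $R\cup S$ contains a member of ${\cal F}$, then $S\subseteq R$ is impossible on $\N$. Otherwise $\N$ places no restriction on $R\cap S$. This proves the identity. In particular, any set $S'$ lies in $R$ with conditional probability at most $p^{|S'|}$, and the union bound gives $\sigma(S)\leq w(S)$.

For \eqref{eq:lower}, apply the second Bonferroni inequality to the events $F\setminus S\subseteq R$. Such an event has conditional probability at least $p^{|F\setminus S|}(1-w(F\setminus S))$, and $w(F\setminus S)\leq p+w_F$. Its intersections with the other events have total probability at most $p^{|F\setminus S|}w_F$.
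\end{proof}

\section{Proof of the main theorem}
Let $p$ be as in Theorem \ref{main}. Put $\omega=n^{1/(k+1)}$, $\delta=\nu^{-1/3}$, and $\Delta=\delta^{-2}/n$. Then
\begin{equation}\label{eq:scales}
p\asymp\omega^{-2},\qquad\delta\asymp\omega^{-2k/3},\qquad\Delta\asymp\delta np\asymp\omega^{k/3-1},\qquad q_j\asymp\omega^{-(j-2)(k-j)}
\end{equation}
for $0\leq j\leq k$. Let $\rho=\omega^{-(k-3)}$ if $k\geq4$, and $\rho=p$ if $k=3$. We have $q_j=O(\rho)$ for $3\leq j<k$, $\mu=1+O(\rho+\delta)$, and $\Delta^2/n=O(p)$. Also $\Delta\rho$ is at most a fixed negative power of $n$.

\subsection{The graph branching process}
Give the edges of $G$ independent exponential labels with mean $1$. Every pair of vertices will be {\em neutral}, {\em live}, or {\em dead}; at first all are neutral. The live and dead pairs are the {\em known} edges of $G$. Let $A$ be the graph of known edges and $U$ the graph of live edges. The live edges are kept in a first-in first-out queue, and the oldest one is denoted by $e=uv$.

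To {\em test} a $k$-set is to ask whether it spans a clique of $G$. If it does, the test is a {\em success} and the neutral pairs in the set become live. Otherwise the set becomes {\em forbidden}. We use the following terms.
\begin{enumerate}
\item A $k$-set is {\em open} if it is untested and contains a neutral pair. The {\em weight} of a $k$-set with $i$ neutral pairs is $p^i$.
\item An open set containing $e$ is {\em fresh} if $e$ is its only known edge, and {\em stale} otherwise.
\item A fresh set is {\em regular} if no pair of its vertices, other than $e$, is at distance at most $2$ in $U$. All other open sets are {\em irregular}.
\item An open set is {\em nearly complete} if it has fewer than $(k-1)/2$ neutral pairs.
\end{enumerate}
A test is called regular or irregular according to the status of its set just before the test.

\begin{tabbing}
mm\=mm\=mm\=mm\=\kill
{\bf Algorithm} One step of the graph branching process:\+\\
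{\bf if} there is no live edge\\
\>Make live the neutral edge of $G$ with least label. Call it a {\em root}.\\
Let $e$ be the oldest live edge.\\
{\bf while} some open set contains $e$\+\\
Test the first such set in a fixed order.\\
{\bf if} this was an irregular success\\
\>Test nearly complete sets, one by one, until none is left. (Cleaning)\-\\
{\bf end while}\\
Declare $e$ dead.\-\\
{\bf end algorithm}
\end{tabbing}

An open set never contains a dead edge. At the start of a step, every forbidden set either contains a dead edge or was nearly complete when it was tested.

Let $\xi_t$ be the number of edges made live by the tests of step $t$, and let $Z_t=\sum_{i\leq t}(\xi_i-1)$. The components are explored in size-biased order, and the $i$-th one is completed when $Z$ first reaches $-i$. Fix a constant $C$ and put
$$T=\lceil C\delta^{-2}\rceil,\qquad L=\ln^3n,\qquad\tau=\min\big(T,\ \min\{t:|Z_t|>L/\delta\}\big).$$
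We consider only the first $\tau$ steps. At the start of each of them, the numbers of roots and of live edges are $O(L/\delta)$.

Suppose the latest root has label $s$. Given the history, the neutral edges of $G$ have the law in Lemma \ref{l:cond}. The members of ${\cal F}$ are the sets of neutral pairs of the forbidden sets, and the edge probability is $pe^{-s}/(1-p+pe^{-s})\leq p$. In particular, {\em a test succeeds with conditional probability at most its weight}.

\subsection{Typical states}
Let $h$ be a large constant. We call the state {\em typical} if:
\begin{description}
\item[(T1)] the maximum degree of $A$ is at most $L\Delta$;
\item[(T2)] any two vertices have at most $L$ common neighbors in $A$;
\item[(T3)] the maximum degree of $U$ is at most $L$;
\item[(T4)] $s\leq L^2\delta^2$, and no cleaning has had more than $h$ successes.
\end{description}
A success outside a cleaning adds an edge inside the closed $U$-neighborhood of $u$. Hence, while the state is typical, a step has $\Ot(1)$ successes and $|U|=\Ot(1/\delta)$.

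For an open set $Q\supset e$, let $I(Q)$ be the graph formed by its known edges, without isolated vertices.

\begin{lemma}\label{l:open}
While the state is typical, the following hold.
\begin{enumerate}
\item The open sets $Q\supset e$ for which $I(Q)$ is connected, with $j$ vertices and $c_j-i$ edges, have total weight $\Ot(q_jp^i)$. Those for which $I(Q)$ is disconnected have total weight $\Ot(\delta^2)$.
\item There is no nearly complete set at the start of a step.
\item In one step, the irregular tests outside cleanings have total weight $\Ot(\rho)$. The tests of one cleaning have total weight $\Ot(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (T3), there are $\Ot(1)$ choices for the component of $I(Q)$ containing $e$. This gives the first bound. A further component, with $a$ vertices and $b$ edges, has $\Ot(|U|)$ choices. It multiplies the bound by $\Ot(|U|n^{-a}p^{-b})=\Ot(|U|q_a/\nu)=\Ot(\delta^2)$. This proves part 1.

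Suppose a regular success $Q$ adds an edge $f$ to a set $Q'$ that is then nearly complete. At least two vertices of $Q'$ lie in no neutral pair of $Q'$. They belong to $Q$, since the ends of $f$ had no common neighbor in $U$. They are both adjacent to a vertex of $Q'\setminus Q$, so by regularity they are $u$ and $v$. Regularity then shows that all pairs between $Q'\setminus Q$ and $(Q'\cap Q)\setminus e$ are neutral. Both sets are nonempty, so there are at least $k-3$ such pairs.

Thus $Q'$ contains $e$, and so is no longer open at the end of the step. Its weight is at most $p^{k-3}=O(\rho)$; note that nearly complete sets exist only for $k\geq4$. All other nearly complete sets are removed by the cleanings. This proves part~2.

By part 1, the stale sets that are not nearly complete have total weight $\Ot(\rho+p^{(k-1)/2}+\delta^2)=\Ot(\rho)$. The irregular fresh sets have total weight $\Ot(1/n+|U|/n^2)=\Ot(\rho)$. Since $U$ changes $\Ot(1)$ times in a step, the first claim of part 3 follows. A nearly complete set has diameter at most $2$ in $U$. So the cleaning after a success $Q$ stays within distance $2h+2$ of $Q$ in $U$. It tests $\Ot(1)$ sets, each of weight at most $p$.
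\end{proof}

\begin{lemma}\label{l:typical}
For any fixed $B$ and large enough $h$, with probability $1-O(n^{-B})$ the state is typical throughout the first $\tau$ steps.
\end{lemma}
\begin{proof}
Stop the process at the first atypical state. We show that, with the stated probability, (T1)--(T4) still hold when it stops.

The gaps between the labels of successive roots are exponential with rate $|G\setminus A|$, which we may assume is at least $\nu/2$. There are $O(L/\delta)$ roots, so $s=O(L\delta^2)$. By Lemma \ref{l:open}, a given cleaning has more than $h$ successes with probability $\Ot(p^{h+1})$. This proves (T4).

Fix a vertex $x$.

\medskip\noindent
{\bf Claim:} Only $O(\ln n)$ edges at $x$ are added other than by regular successes.
\medskip

The expected number of edges at $x$ with label at most $L^2\delta^2$ is $o(1)$, which deals with the roots. Any other edge in question comes from an irregular success $Q$ outside a cleaning, or from the cleaning that follows it. Such a $Q$ accounts for $O(1)$ edges and meets the ball $D$ of radius $r=2h+2$ around $x$ in $U$. Note that $|D|=\Ot(1)$.

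Call a step {\em close} if at some moment $e$ is within distance $r+k$ of $x$ in $U$. At that moment some edge $f$ at $x$ is live. By the queue order, an edge that is live at the same time as $f$ is live either when $f$ is added or just before $f$ dies. These edges form a graph of maximum degree at most $2L$. So each $f$ accounts for $\Ot(1)$ close steps, and there are $\Ot(\Delta)$ close steps in all. In each of them, the relevant tests have total weight $\Ot(\rho)$.

In any other step, $Q$ contains a vertex $y\in D$ outside the component of $e$ in $I(Q)$. We repeat the count in Lemma \ref{l:open}. If $y$ is in another component of $I(Q)$, the total weight is $\Ot(1/\nu)$. If $y\notin I(Q)$, it is $\Ot(\rho/n)$ for stale sets and $\Ot(n^{-2})$ for irregular fresh sets. The sum over all steps is $\Ot(\Delta\rho+T\rho/n+T/\nu)=o(1)$. Lemma \ref{l:chernoff} proves the claim.

The regular tests of a step have total weight at most $q_2$. Those containing $i$ given vertices outside $e$ have total weight $O(n^{-i})$. Call a regular success a {\em visit} if $x\in Q\setminus e$. Consider a maximal period during which $x$ has a live edge, and suppose $i$ edges at $x$ serve as $e$ in this period. By the queue order, it lasts $O((i+1)L/\delta)=o((i+1)n)$ steps. So it contains $o(i)+O(\ln n)$ visits. Since $(k-2)/m\leq1/2$, the regular successes with $x\in e$ add at most $0.6i+O(\ln n)$ edges at $x$.

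The number of edges added at $x$ in the period is therefore at most $0.7i+O(\ln n)$. It is also at least $i$, so it is $O(\ln n)$. This proves (T3). Every period starts with a visit or with an edge counted in the claim. Hence there are $O(\Delta+\ln n)$ periods, which proves (T1).

For (T2), fix $x$ and $y$. By the claim, we need only consider regular successes, each of which creates $O(1)$ common neighbors. If such a success contains both $x$ and $y$, then either $xy$ is new or $xy=e$; this happens $O(\ln n)$ times. Otherwise, up to symmetry, it adds an edge $xz$ with $z$ a known neighbor of $y$. The total weight of these tests is $\Ot(\Delta)\cdot\Ot(\Delta/n)$ when $x\in e$, $\Ot(\Delta^2)\cdot O(1/n)$ when $z\in e$, and $T\cdot\Ot(\Delta/n^2)$ otherwise. All three are $o(1)$, and Lemma \ref{l:chernoff} gives (T2).
\end{proof}

Every random variable below is bounded by a fixed power of $n$. Taking $B$ large, we may therefore disregard atypical states, in expectations as well as in probabilities. By (T4), replacing $pe^{-s}/(1-p+pe^{-s})$ by $p$ causes a relative error $\Ot(\delta^2)$, which is absorbed by all our error terms.

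\subsection{The weight of the forbidden sets}
In this subsection we are at the start of a step. Let $J$ be a set of $j<k$ vertices. The {\em $J$-weight} of a $k$-set $Q\supset J$ is $p^i$, where $i$ counts the neutral pairs of $Q$ not inside $J$. Call $Q$ {\em dense} if some vertex of $Q\setminus J$ has at least two known edges to $J$.

\begin{lemma}\label{l:weights}
\begin{enumerate}
\item The sets that are not dense and have a known edge not inside $J$ have total $J$-weight $\Ot(\delta q_j)$. If $j\leq1$, the sets with at least two known edges and at least one neutral pair have total $J$-weight $\Ot(\delta q_j/\omega)$.
\item The sets in which some vertex outside $J$ has two known edges and a neutral pair going to $J$ have total $J$-weight $\Ot(p)$.
\item Let $k\geq4$ and $J=e$. The dense sets with a neutral pair have total weight $\Ot(\rho+p)$. If $k=4$, those whose known edges do not form exactly a triangle have total weight $\Ot(p)$.
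\end{enumerate}
\end{lemma}
\begin{proof}
Fix the pattern of known edges. Build $Q$ from $J$, always making the first available move in the following list:
\begin{enumerate}
\item[(a)] add a vertex with $b\geq2$ known edges to the current set;
\item[(b)] add a vertex with one known edge to the current set;
\item[(c)] add both ends of a known edge;
\item[(d)] add any vertex.
\end{enumerate}
We compare the sum with $n^{k-j}p^{K-c_j}\asymp q_j$. By (T2), move (a) contributes a factor $\Ot(1/(np^b))$. Move (b) contributes $\Ot(\Delta/(np))=\Ot(\delta)$, and move (c) contributes $O(T/(n^2p))=O(\delta)$. Move (d) contributes at most $1$. Note that $q_{i+1}/q_i\asymp1/(np^i)$.

A {\em phase} is a move (b) or (c) together with the moves (a) directly after it. When a phase starts with (b), every remaining vertex has at most one known edge to the current set. So the $i$-th vertex of the phase has at most $i$ known edges going back. If the phase has $r$ vertices, it contributes $\Ot(\delta q_{r+1})$. Similarly, a phase with $r$ vertices starting with (c) contributes $\Ot(\delta q_r)$. Each edge short of the maximum gives a further factor $p$.

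In particular, every phase contributes $\Ot(\delta)$. Suppose $j\leq1$ and there are at least two known edges. Then there are two phases, or one phase with a factor $q_i$ where $i\geq3$. If $i<k$, then $q_i=O(1/\omega)$. If $i=k$, the neutral pair gives a factor $p$. This proves part 1.

A dense set starts with $r\geq1$ moves (a), which contribute $\Ot(q_{j+r}/q_j)$. So the total for its pattern is $\Ot(q_{j+r})$, times $p$ for each neutral pair added by these $r$ moves, times $\delta$ for each later phase. Parts 2 and 3 follow; for part 2, add the specified vertex first.
\end{proof}

Call a partition of a vertex set {\em separated} if its parts are pairwise at distance at least $3$ in $A$. If a bounded number of further vertices are chosen as singleton parts, all but a proportion $\Ot(\Delta^2/n)=\Ot(p)$ of the choices preserve separation.

\begin{lemma}\label{l:sep}
Let $V$ be a set of bounded size with a separated partition, and let $S$ be a set of pairs joining different parts. The forbidden sets having a known edge not inside $V$ contribute $\Ot(p)$ to $w(S)$. In particular, suppose one part spans a complete live graph on fewer than $k$ vertices and the other parts are singletons. Then the conditional probability that $S\subseteq G$ is $p^{|S|}(1-\Ot(p))$.
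\end{lemma}
\begin{proof}
Let $Q$ be such a forbidden set containing a pair of $S$, and put $J=Q\cap V$. Then $2\leq|J|<k$, and $Q$ contributes at most its $J$-weight. The sets that are not dense contribute $\Ot(\delta)=\Ot(p)$ by Lemma \ref{l:weights}. A vertex has known edges to at most one part, while $J$ meets two parts. So part 2 of that lemma covers all dense sets. In the special case, every forbidden set has a known edge not inside $V$, and we apply Lemma \ref{l:cond}.
\end{proof}

\subsection{The critical window}
Consider the step that starts with $t$ dead edges, and let $\E_t$ denote expectation given the history up to the choice of $e$. Let $X$ be the number of pairs that are neutral at this moment and lie in a clique of $G$ containing $e$. We postpone the proof of the following formula to Section 4.

\begin{theorem}\label{t:drift}
As $n\to\infty$,
$$\delta\max_{t\leq\tau}\Bigg|\sum_{i<t}\E_iX-Mt+\frac{mt^2}{2\nu}\Bigg|\longrightarrow0\quad\mbox{in probability}.$$
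\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} (part 1)]
The difference $\xi_{t+1}-X$ is nonnegative and counts only edges found in cleanings. There are no such edges if $k=3$. If $k\geq4$, their expected total number is $\Ot(T\rho p)=o(1/\delta)$ by Lemma \ref{l:open}. So we may replace $\xi_{t+1}$ by $X$.

Let $Y$ be the number of sets that are fresh at the start of the step and span cliques. With probability $1-\Ot(\rho)$ there is no irregular success, and then $X=mY$. In any case $X,Y=\Ot(1)$. Lemmas \ref{l:cond} and \ref{l:sep} give $\E_tY=1/m+o(1)$ and $\E_tY(Y-1)=1/m^2+o(1)$, as pairs of cliques sharing three or more vertices contribute $O(\rho)$. Hence $X$ has conditional variance $m+o(1)$.

Our choice of $p$ gives $M=1+(\lambda+o(1))m^{2/3}\delta$. By Theorem \ref{t:drift} and Doob's inequality, $\delta\max_{t\leq\tau}|Z_t|$ is bounded in probability. So $\tau=T$ w.h.p. Put $a_n=m^{-1/3}\nu^{2/3}$ and $b_n=(m\nu)^{1/3}$. Then
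$$\frac{ma_n}{b_n^2}=1,\qquad\frac{(M-1)a_n}{b_n}\to\lambda,\qquad\frac{ma_n^2}{\nu b_n}=1.$$
The increments are $\Ot(1)=o(b_n)$, and the constant in $T$ is arbitrary. The martingale functional central limit theorem therefore gives $Z_{\lfloor a_ns\rfloor}/b_n\to W^\lambda(s)$. Now apply Theorem \ref{t:aldous}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (part 2)]
Let $V(t_1,t)$ be the union of the sets $Q\setminus e$ over the successes $Q$ outside cleanings in steps $t_1+1,\ldots,t$. Let $y_t=1-|V(t_1,t)|/n$ and $\kappa=(k-2)/m$. By Lemmas \ref{l:open} and \ref{l:sep}, the next step adds $\Ot(1)$ vertices to this union, and adds $\kappa y_t+o(1)$ in conditional expectation. Doob's and Gronwall's inequalities give
$$y_t=\exp(-\kappa(t-t_1)/n)+o(1)$$
w.h.p., uniformly for $t-t_1=O(n)$, for any deterministic $t_1$.

If $k=3$, then $\nu^{2/3}\sim n/2$ and $T=O(n)$. By monotonicity and a finite grid of starting times, the estimate is uniform in $t_1$ as well. A component explored in steps $t_1+1,\ldots,t$ covers $V(t_1,t)$ and the two ends of its root. So
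$$|V(C_i)|/n=1-\exp(-|C_i|/(2n))+o(1)$$
w.h.p., and $|C_i|/(2n)\to2^{-7/3}\gamma_i$ by part 1.

If $k\geq4$, then $n=o(T)$. With probability arbitrarily close to $1$, the exploration of $C_i$ contains a cell of a sufficiently fine finite grid on $[0,T]$. That cell is longer than any fixed multiple of $n$. So $|V(C_i)|/n\to1$ in probability.
\end{proof}

\section{The explicit formula for the critical point}
In this section we prove Theorem \ref{t:drift}. The words fresh, stale, live, and so on refer to the start of the current step. Let $\alpha_x$ and $\beta_x$ be the numbers of live and dead edges at $x$, so that $\sum_x\beta_x=2t$.

A sum $\sum$ without limits runs over the first $t$ steps, with each summand evaluated at its own step. Estimates for such sums hold w.h.p., uniformly for $t\leq\tau$. By Doob's inequality, replacing summands of size $\Ot(a)$ by their conditional expectations changes a sum by $\Ot(a\sqrt T)=\Ot(aT\delta)$.

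\subsection{Triangles}
Let $k=3$. Then $\delta\asymp p$, all degrees in $A$ are $\Ot(1)$, and there are no nearly complete sets.

Let $b$ be the number of vertices joined to $u$ or $v$ by a dead edge. Consider a fresh set $uvw$ with $w$ at distance at least $4$ from $e$ in $A$. This excludes $\Ot(1)$ choices of $w$. Adding $S=\{uw,vw\}$ to $G$ completes a forbidden triangle exactly when $G$ contains one of the following $b+2\beta_w$ pairs:
\begin{itemize}
\item $zw$, where $uz$ or $vz$ is dead;
\item $uz$ or $vz$, where $wz$ is dead.
\end{itemize}
Each pair is present with probability $p(1-\Ot(p))$, and any two with probability at most $p^2$. So $\sigma(S)=p(b+2\beta_w)+\Ot(p^2)$.

A {\em cherry} is a path with two edges. Call a cherry {\em available} if its ends form a neutral pair and are not the ends of a known cherry with a dead edge. A stale set corresponds to a live cherry containing $e$ whose ends form a neutral pair. If the cherry is available, that pair is present with probability $p(1-\Ot(p))$ by Lemma \ref{l:cond}. Otherwise the pair is absent. Let $a$ be the number of available live cherries containing $e$. We obtain
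\begin{equation}\label{eq:tri}
\E_tX=\mu+p(a-b-4t/n)+\Ot(p^2).
\end{equation}

We first compare $a$ and $b$ with $a^*=\alpha_u+\alpha_v-2$ and $b^*=\beta_u+\beta_v$. With probability $1-\Ot(p)$, all triangles found in a step are fresh, and their third vertices are at distance at least $4$ in $A$ from $e$ and from each other. Mark the edges found in the other steps, the roots, and the edges still live at time $t$. There are $\Ot(Tp)$ marked edges. So we may ignore all configurations within bounded distance of them, at a cost of $o(T)$.

Every remaining triangle of $A$ consists of a parent edge and two sibling edges found together. There are $t/2+o(T)$ such triangles. Each contributes $1$ to $\sum(a^*-a)$, at the step of the older sibling. Each also contributes $1$ to $\sum(b^*-b)$, at the step of the younger sibling. These contributions cancel.

All other contributions to $\sum(a^*-a)$ come from $4$-cycles. By considering the last step that adds an edge to it, we can write a remaining $4$-cycle as $uwvz$, where $uvw$ was found at the step of $uv$. There are two cases.
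\begin{enumerate}
\item The triangle $uvz$ was found in the same step. Both cherries $wuz$ and $wvz$ are counted in $\sum a^*$, but only the first one counted is available. Since $\E_t\binom Y2=1/8+o(1)$, this case contributes $t/8+o(T)$.
\item The edge $uv$ was itself found in the triangle $uvz$. Then one of $uz,vz$ is already dead, so no cherry with ends $w,z$ is available. One such cherry is counted in $\sum a^*$ if $uv$ is the older sibling, and none otherwise. Since $\E_tY=1/2+o(1)$, this case contributes $t/4+o(T)$.
\end{enumerate}
Therefore
\begin{equation}\label{eq:ab}
\sum(a-b)=\sum(a^*-b^*)-\tfrac38t+o(T).
\end{equation}

To evaluate the sum on the right, let $\Phi=\sum_x\big(2\alpha_x\beta_x+\alpha_x(\alpha_x-1)\big)$. In a step without irregular successes, $(\alpha_x,\beta_x)$ becomes $(\alpha_x-1+Y,\beta_x+1)$ for $x\in e$. The expected change in the term of $x$ is thus $\alpha_x-1-\beta_x+\frac54+o(1)$. The third vertex $w$ of a new triangle increases $\Phi$ by $4\beta_w+4\alpha_w+2$. The average of $\beta_w$ over all $w$ is $2t/n$, and that of $\alpha_w$ is $o(1)$. So the expected change in $\Phi$ is
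$$a^*-b^*+\tfrac72+4t/n+o(1).$$
But $\Phi=\Ot(|U|)=o(T)$ at all times. Hence $\sum(a^*-b^*)=-\frac72t-2t^2/n+o(T)$. Together with \eqref{eq:tri} and \eqref{eq:ab}, this gives
$$\sum\E_tX=\Big(\mu-\frac{31}8p\Big)t-\frac{4pt^2}n+o(Tp).$$
Since $4p/n\sim1/\nu$ and $m=2$, Theorem \ref{t:drift} holds for $k=3$.

\subsection{The fresh cliques}
From now on $k\geq4$. Put $\epsilon=\delta\omega^{-1/3}$. An error $\Ot(\epsilon)$ per step is acceptable, since $\Ot(T\epsilon)=o(1/\delta)$. By \eqref{eq:scales},
$$\rho p\asymp1/(np)=O(\epsilon),\qquad\rho^2=O(\epsilon)\ \mbox{ if }k\geq5,\qquad\rho^3\asymp\epsilon\ \mbox{ if }k=4.$$
If $k=4$, let $\theta'$ be the number of known triangles containing $e$ and a dead edge. If $k\geq5$, put $\theta'=0$.

\begin{lemma}\label{l:fresh}
We have
$$m\,\E_tY=\mu-\frac{mt}\nu-\frac{(k-2)^2}{mnp}\Big(\beta_u+\beta_v-\frac{4t}n\Big)-2p\theta'+\Ot(\epsilon).$$
\end{lemma}
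\begin{proof}
All but a proportion $\Ot(\Delta/n)=\Ot(\epsilon)$ of the $k$-sets containing $e$ are fresh. For a fresh set $Q$, let $S$ be its set of $m$ neutral pairs. By Lemma \ref{l:cond}, it suffices to show that the average of $\sigma(S)$ is the sum of the three subtracted terms, up to $\Ot(\epsilon)$.

We first estimate $\sum_Qp^mw(S)$. Consider a forbidden set $Q'$ sharing a neutral pair with $Q$. Put $i=|Q'\cap e|$ and $j=|Q'\cap Q|$. Then $2\leq j<k$, and $j\geq3$ if $i=2$. For given $Q'$ and $j$, the sum over $Q$ is $O(q_j/q_i)$ times the weight of $Q'$. We apply Lemma \ref{l:weights} with $J=Q'\cap e$.

If $i\leq1$, the terms with $j\geq3$, or with two or more known edges in $Q'$, have sum $\Ot(\delta/\omega)$. If $i=2$, the sum is $\Ot(\rho(\delta+\rho+p))$, which is $\Ot(\epsilon)$ for $k\geq5$. For $k=4$ it is $\Ot(\rho p)$, apart from the terms where the known edges of $Q'$ form a triangle. So only two types of term remain:
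\begin{enumerate}
\item[(I)] $Q'$ has exactly one known edge $g$, which is dead, and $Q'\cap Q$ is a pair $f\in S$;
\item[(II)] $k=4$ and $Q'=\{u,v,z,w\}$, where $w\in Q\setminus e$ and $uvz$ is counted by $\theta'$.
\end{enumerate}
Let $V=Q\cup Q'$. In type (I), partition $V$ into the components of the graph $\{e,g\}$ and singletons. In type (II), partition it into $\{u,v,z\}$ and singletons. Discard the terms whose partition is not separated. In type (I), also discard the $\Ot(1)$ choices of $g$ that lie in a known triangle with $e$. By (T1), the discarded terms have sum $\Ot((\delta+p)\Delta^2/n+1/(np))$ if $k=4$, and $\Ot(\delta\Delta^2/n+1/(np))$ if $k\geq5$. Both are $\Ot(\epsilon)$.

Type (II) contributes $2p\theta'+\Ot(\epsilon)$ to the average of $w(S)$. In type (I), a choice of $f$ and $g$ contributes $\binom n{k-3}p^{m-1}$ if they meet, and $\binom n{k-4}p^{m-1}$ if they do not. Up to a relative error $O(1/\omega)$, these equal
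$$\frac{k-2}{mnp}\qquad\mbox{and}\qquad\frac{(k-2)(k-3)}{mn^2p}.$$
Each of $u,v$ lies in $k-2$ pairs of $S$, and each other vertex of $Q$ lies in $k-1$. Up to $\Ot(\epsilon)$, the average contribution of type (I) is therefore
$$\frac{(k-2)^2}{mnp}\Big(\beta_u+\beta_v+(k-1)\frac{2t}n\Big)+\frac{(k-2)(k-3)t}{n^2p}.$$
As $2m=(k-2)(k+1)$, this equals
$$\frac{2mt}{n^2p}+\frac{(k-2)^2}{mnp}\Big(\beta_u+\beta_v-\frac{4t}n\Big).$$
This proves the required upper bound on the average of $\sigma(S)$.

For the lower bound, apply \eqref{eq:lower} to the retained terms. Let $F$ be the set of neutral pairs of a retained $Q'$. It suffices to prove $w_F=\Ot(1/\omega)$. All pairs of $S\cup F$ join different parts of $V$. By Lemma \ref{l:sep}, the forbidden sets with a known edge not inside $V$ contribute $\Ot(p)$.

Any other set $Q''$ counted in $w_F$ contains both a dead edge inside $V$ and a pair of $S\cup F$. So $j=|Q''\cap V|\geq3$. Those with $j<k$ contribute $O(q_j)=O(1/\omega)$. If $j=k$, then $Q''\subset V$ is different from $Q$ and $Q'$. It therefore contains a pair joining $Q\setminus Q'$ to $Q'\setminus Q$. This pair is neutral and not in $S\cup F$, so these sets contribute $O(p)$.
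\end{proof}

Next we sum the term involving $\beta_u+\beta_v$. Let $\Psi=\sum_x\alpha_x\beta_x$ and recall that $\kappa=(k-2)/m=2/(k+1)$. Any step changes $\Psi$ by $\Ot(\Delta)$. A step without irregular successes changes it by
$$((k-2)Y-1)(\beta_u+\beta_v)+(k-1)\sum_w\beta_w+\Ot(1),$$
where $w$ runs over the vertices outside $e$ of the cliques found. By Lemma \ref{l:sep} and the identity $\kappa(k-1)=2(1-\kappa)$, the expected change is
$$-(1-\kappa)(\beta_u+\beta_v-4t/n)+\Ot(1+\Delta/\omega).$$
Since $\Psi=\Ot(\Delta|U|)=\Ot(\Delta T\delta)$, we get $\sum(\beta_u+\beta_v-4t/n)=\Ot(T(1+\Delta/\omega))$. Lemma \ref{l:fresh} now gives
\begin{equation}\label{eq:fresh}
\sum m\,\E_tY=\mu t-\frac{mt^2}{2\nu}-2p\sum\theta'+\Ot(T\epsilon).
\end{equation}

It remains to account for stale cliques and for overlaps. For $3\leq j<k$, let $\theta_j$ be the number of live $j$-cliques containing $e$. Let $Y_j$ be the number of stale sets $Q$ that span cliques and for which $I(Q)$ is a $j$-clique. Lemma \ref{l:sep} gives
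\begin{equation}\label{eq:stale}
\E_tY_j=q_j\theta_j+\Ot(\epsilon).
\end{equation}
Let ${\cal B}$ be the event that some other stale set spans a clique. By parts 1 and 2 of Lemma \ref{l:open}, its conditional probability is $\Ot(\rho p+p^{(k-1)/2}+\delta^2)=\Ot(\epsilon)$.

\subsection{The case $k\geq5$}
Let $Y'_j$ count the unordered pairs of fresh cliques sharing exactly $j$ vertices. By Lemma \ref{l:sep},
\begin{equation}\label{eq:pairs}
\E_tY'_j=\tfrac12q_2\tbinom{k-2}{j-2}q_j+\Ot(\epsilon)\qquad(3\leq j<k).
\end{equation}
We claim that the following two events also have probability $\Ot(\epsilon)$:
\begin{enumerate}
\item a clique counted by some $Y_j$ shares a neutral pair with another clique containing $e$;
\item three fresh cliques share a neutral pair.
\end{enumerate}
The choices of the first clique in event 1, or of the first two in event 2, have total weight $\Ot(\rho)$. Add their edges to $U$. By the count in part 1 of Lemma \ref{l:open}, the choices of the last clique that need a further edge have total weight $\Ot(\rho+p)$. The product is $\Ot(\epsilon)$.

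In event 2, the last clique always needs a further edge, since it is fresh and meets both differences of the other two. Suppose that in event 1 it needs none. Then a vertex of the first clique $Q$ outside $I(Q)$ is within distance $2$ of $e$ in $U$. Such sets $Q$ have total weight $\Ot(\rho/n)$. This proves the claim.

Outside these events and ${\cal B}$, inclusion--exclusion gives
$$X=mY+\sum_{j=3}^{k-1}\big((K-c_j)Y_j-(c_j-1)Y'_j\big).$$
All the counts are $\Ot(1)$, so the same identity holds for conditional expectations up to $\Ot(\epsilon)$.

Each live $j$-clique is counted in $\sum\theta_j$ exactly once, at the step of its oldest edge. The only exceptions are the $\Ot(1/\delta)$ that are still live at time $t$. In a step without irregular successes, every live triangle with a new edge lies in one of the cliques found. Such a step therefore leaves $\big(\binom kj-\binom{k-2}{j-2}\big)Y$ new live $j$-cliques. By Lemma \ref{l:fresh}, $\E_tY=q_2+\Ot(\delta)$. Hence
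$$\sum\theta_j=\Big(\tbinom kj-\tbinom{k-2}{j-2}\Big)q_2t+\Ot(T(\rho+\delta)).$$
Since $\binom{k-2}{j-2}=\binom kjc_j/K$, we have
$$(K-c_j)\Big(\tbinom kj-\tbinom{k-2}{j-2}\Big)-\tfrac12(c_j-1)\tbinom{k-2}{j-2}=\binom kj\frac{(K-c_j)^2-\binom{c_j}2}K.$$
Combining these with \eqref{eq:fresh}, \eqref{eq:stale}, \eqref{eq:pairs}, and $q_2=\mu/m$, we obtain
$$\sum\E_tX=Mt-\frac{mt^2}{2\nu}+\Ot(T\epsilon).$$
This proves Theorem \ref{t:drift} for $k\geq5$.

\subsection{The case $k=4$}
Here we need one more order. Write $q=q_2=\mu/5$, $\eta=q_3\asymp1/\omega$, and $\theta=\theta_3$. Then $\epsilon\asymp\eta^3$, $q=\frac15+O(\eta)$, and $p=\frac52\eta^2+O(\eta^3)$.

Call a vertex $w$ {\em new} if $uw$ and $vw$ are neutral. Let $d_w$ be the number of cliques counted by $Y$ or $Y_3$ that contain $w$, and let $S_i=\sum_{w\ {\rm new}}\binom{d_w}i$. Outside ${\cal B}$, the variable $X$ counts one pair disjoint from $e$ for each of these cliques, and two pairs for each new $w$ with $d_w\geq1$. Since $S_1=2Y+Y_3$, Bonferroni's inequalities give
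$$X=5Y+3Y_3-2S_2+2S_3+O(S_4).$$
In computing $\E_tS_i$, the choice of $w$ has total weight $np^2$. Each further new vertex has total weight $np^3$, and the third vertex of a live triangle on $e$ has total weight $p\theta$. Lemmas \ref{l:cond} and \ref{l:sep} give
$$\E_tS_2=q\eta+\eta^2\theta+\Ot(\epsilon),\qquad\E_tS_3=\tfrac13q\eta^2+\Ot(\epsilon),\qquad\E_tS_4=\Ot(\epsilon).$$
With \eqref{eq:fresh} and \eqref{eq:stale}, this yields
\begin{align}
\sum\E_tX={}&\big(\mu-2q\eta+\tfrac23q\eta^2\big)t-\frac{5t^2}{2\nu}\nonumber\\
&+(3\eta-2\eta^2+2p)\sum\theta-2p\sum(\theta+\theta')+\Ot(T\epsilon).\label{eq:four}
\end{align}

With probability $1-\Ot(\eta^2)$, all of the following hold in a step: ${\cal B}$ fails, no cleaning has a success, $Y_3+S_2\leq1$, and the new vertices with $d_w\geq1$ are at distance at least $3$ in $A$ from $e$ and from each other. Then the only triangles added to $A$ lie in the cliques found, and exactly $2(Y+Y_3)$ of them are live after the step. As in the previous subsection,
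$$\sum\theta=\sum2(q+\eta\theta)+\Ot(T\eta^2),\quad\mbox{so}\quad\sum\theta=2q(1+2\eta)t+\Ot(T\eta^2).$$
If also $Y_3+S_2=0$, which fails with probability $\Ot(\eta)$, then each clique found creates four triangles. After the step, these have $2$, $2$, $3$, and $3$ live edges. Each of these ten incidences is counted once in $\sum(\theta+\theta')$, unless its edge is still live at time $t$. The roots create only $\Ot(1/\delta)$ triangles in all. Hence
$$\sum(\theta+\theta')=10qt+\Ot(T\eta)=2t+\Ot(T\eta).$$
After substitution in \eqref{eq:four}, the coefficient of $t$ is
$$\mu+4q\eta+\tfrac{26}3q\eta^2-4(1-q)p+O(\eta^3)=\mu\big(1+\tfrac45\eta\big)-\tfrac{94}{15}\eta^2+O(\eta^3).$$
By \eqref{eq:M}, this is $M+O(\epsilon)$. The proof of Theorem \ref{t:drift}, and hence of Theorem \ref{main}, is complete.\qed

\end{document}
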